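\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hP}{\widehat P}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Abel Equations with Prescribed First Return Maps\\ and Piecewise Linear Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convergent series $r+c_1r^2+c_2r^3+\cdots$ is the first return map of an Abel equation $v'=a_1(x)v^2+a_2(x)v^3$ with smooth coefficients, real if the series is real. This takes Brudnyi's reduction of the center problem to Abel equations from formal paths to actual equations. We also prove that an equation $v'=\sum_{i=1}^n a_i(x)v^{i+1}$ with piecewise constant coefficients can have only a universal center. These results answer two questions of Brudnyi.
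\end{abstract}
\tableofcontents

\section{Introduction}

Consider the ordinary differential equation
\begin{equation}\label{ode}
\frac{dv}{dx}=\sum_{i=1}^{\infty}a_i(x)v^{i+1},\qquad x\in[0,1],
\end{equation}
where $a=(a_1,a_2,\dots)$ is a sequence of complex $L^\infty$ functions with
$$
\ell(a):=\sup_i\|a_i\|_\infty^{1/i}<\infty .
$$
Its {\em first return map} $P(a)$ sends a small initial value $r=v(0)$ to $v(1)$. The equation has a {\em center} if $P(a)=\id$. Through polar coordinates, the problem of recognizing centers is tied to the Poincar\'e Center-Focus problem. Its most studied case is the {\em Abel equation}, where $a_i=0$ for $i\ge3$; see, e.g., [GGS], [G].

Brudnyi [Br1] showed that any convergent series tangent to the identity equals $P(a)$ for some $a$, if infinitely many $a_i$ are allowed. In [Br2] he completed the group of paths determined by equations (\ref{ode}) to a group of {\em formal paths}. The main theorem of that paper splits the completion into a semidirect product of a group of formal centers and the group of formal paths of Abel equations. Thus two coefficients suffice to produce any return map formally. A formal path, however, need not come from a differential equation, and Question 2 of [Br2] asks whether the reduction can be made, continuously, with actual Abel equations.

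A second result of [Br2] says that piecewise linear centers in $\Co^\infty$ are dense among formal centers. Question 3 asks whether any nontrivial ones lie in a finite-dimensional space $\Co^n$. For paths with sides parallel to the axes, a negative answer was deduced in [Br3] from a theorem of Cohen [C]. We know of no further progress on either question.

We answer both of them.
\begin{itemize}
\item Every convergent series tangent to the identity is the first return map of an Abel equation with $C^\infty$ coefficients. The coefficients are real if the series is real. Up to an absolute factor, $\ell(a)$ is as small as is possible for any equation (\ref{ode}) with this return map (Theorem \ref{real}).
\item The Abel equation can be chosen so that its iterated integrals depend continuously on the series (Theorem \ref{sect}). Hence centers of Abel equations are dense among their formal centers (Corollary \ref{dense}).
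\item There are no nontrivial piecewise linear centers in $\Co^n$, for any finite $n$ (Theorem \ref{free} and Corollary \ref{pl}).
\end{itemize}

Section 2 fixes the notation. Section 3 deals with the reduction to Abel equations: the results are stated in section 3.1, a welding lemma is proved in section 3.2, it is applied to series near the identity in section 3.3, and the proofs are completed in section 3.4. Section 4, which is independent of section 3, treats piecewise linear paths by methods of differential algebra.

\section{Groups of Paths and Centers}

We recall the setting of [Br2, sections 2.1, 2.3 and 3.1]. Let $X$ be the set of all $a$ with $\ell(a)<\infty$. Let $X^n\subset X$ be given by $a_i=0$ for $i>n$, and put $X^\infty:=X$. The product $a*b$ runs first $b$ and then $a$, each at double speed, and $a^{-1}(x):=-a(1-x)$. In free noncommuting variables $X_1,X_2,\dots$ we form the series
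$$
E(a):=I+\sum_{k\ge1}\ \sum_{i_1,\dots,i_k}I_{i_1,\dots,i_k}(a)\,X_{i_k}\cdots X_{i_1},
$$
$$
I_{i_1,\dots,i_k}(a):=\int_{0\le s_1\le\dots\le s_k\le1}a_{i_k}(s_k)\cdots a_{i_1}(s_1)\,ds_1\cdots ds_k .
$$
The number $i_1+\dots+i_k$ is called the {\em weight}. We have $E(a*b)=E(a)E(b)$ and $E(a^{-1})=E(a)^{-1}$. The {\em group of paths} $G(X^n):=E(X^n)$ carries the topology of coefficientwise convergence. Its closure $G_f(X^n)$ in the space of all series is the {\em group of formal paths}. If $E(a)=I$, then $a$ is called a {\em universal center}.

Let $G[[r]]$ be the group of formal series $f=r+\sum_{n\ge1}c_n(f)r^{n+1}$ under composition, again with the topology of coefficientwise convergence. The subgroup $G_c[[r]]$ of convergent series is given by
$$
\rho(f):=\sup_n|c_n(f)|^{1/n}<\infty .
$$
There is a continuous homomorphism $\hP:G_f(X)\to G[[r]]$ with $P=\hP\circ E$. Its kernels in $G(X^n)$ and $G_f(X^n)$ are the groups $\hC^{\,n}$ of {\em centers} and $\hC^{\,n}_f$ of {\em formal centers}.

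For $t>0$ we define the dilations
$$
\Delta_ta:=(ta_1,t^2a_2,\dots),\qquad (\Delta_tf)(r):=f(tr)/t .
$$
They multiply $\ell$ and $\rho$ by $t$. They multiply $c_n$ and the iterated integrals of weight $n$ by $t^n$. Also, $P(\Delta_ta)=\Delta_tP(a)$.

\section{Reduction to Abel Equations}

\subsection{Formulation of the Results}

\begin{Th}\label{real}
There is an absolute constant $C$ with the following property. For every $f\in G_c[[r]]$ there exists $a\in X^2$, with $a_1,a_2$ of class $C^\infty$ and compactly supported in $(0,1)$, such that
$$
P(a)=f\qquad\text{and}\qquad \ell(a)\le C\rho(f).
$$
If $f$ has real coefficients, then $a_1,a_2$ are real. On the other hand, every $b\in X$ with $P(b)=f$ satisfies $\ell(b)\ge\rho(f)/8$.
\end{Th}

The next result answers [Br2, Question 2] affirmatively.

\begin{Th}\label{sect}
There is a continuous map $\sigma:G[[r]]\to G_f(X^2)$ such that
$$
\hP\circ\sigma=\id\qquad\text{and}\qquad\sigma(G_c[[r]])\subset G(X^2).
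$$
For convergent $f$ the element $\sigma(f)$ is represented by an Abel equation with $C^\infty$ coefficients, which are real if $f$ is real.
\end{Th}

\begin{Cor}\label{dense}
Let $2\le n\le\infty$.
\begin{itemize}
\item[(1)] The map $(f,g)\mapsto\sigma(f)g$ is a homeomorphism of $G_c[[r]]\times\hC^{\,n}$ onto $G(X^n)$. In particular, $G(X^n)=G(X^2)\cdot\hC^{\,n}$.
\item[(2)] $\hC^{\,n}$ is dense in $\hC^{\,n}_f$.
\end{itemize}
\end{Cor}

For $n=\infty$, part (2) is [Br2, Proposition 3.6].

\begin{Rem}
{\rm The splitting of [Br2, Proposition 3.9] does not restrict to $G(X)$. Its projection onto $G_f(X^2)$ sends $e^{X_3}$ to $e^{\pm[X_1,X_2]}$, the sign depending on conventions. There the coefficient of $(X_1X_2)^k$ has modulus $1/k!$. In $E(a)$ its modulus is at most $\ell(a)^{3k}/(2k)!$, so this element is not in $G(X)$. See [FLS] for a general result of this type for real paths.}
\end{Rem}

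The substitution $v=1/(z-\lambda(x))$ relates Abel equations to the chordal Loewner equation, with complex data allowed. We start from the equation $dv/ds=3v^2+2sv^3$, which is a form of the Loewner equation of a semicircle, cf.\ [KNK]. In the coordinate $z$, a whole disk of its solutions collapses to a point at $s=0$. We cut this disk out and glue it back by means of the given series. The gluing has no effect at $s=0$, while at the other end of the interval it changes the coordinate by exactly that series. The rule by which the equation transforms is the one familiar from [LSW].

\subsection{A Welding Lemma}

The following is a version of classical conformal welding for maps close to the identity. We give the proof, since we need the dependence on parameters. Put $\mathcal R:=\{1<|\zeta|<6\}$. A holomorphic function is called {\em real} if it commutes with complex conjugation.

\begin{Lm}\label{weld}
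There is $\varepsilon_0\in(0,1/4)$ such that to each holomorphic function $h$ on $\mathcal R$ with $\sup|h-\id|<\varepsilon_0$ one can assign holomorphic functions $\Phi$ on $\{|\xi|>5/2\}$ and $\psi$ on $\{|\zeta|<5\}$ with the following properties.
\begin{itemize}
\item[(1)] $\Phi\circ h=\psi$ for $3\le|\zeta|\le4$.
\item[(2)] $\Phi$ is injective, $\Phi(\xi)=\xi+O(1/\xi)$ and $|\Phi-\id|\le1$. Also, $|\psi|\le5$ for $|\zeta|\le4$.
\item[(3)] If $h$ depends holomorphically on parameters, so do $\Phi$ and $\psi$. If $h$ is real, so is $\Phi$.
\end{itemize}
Moreover, each such $h$ has the following property.
\begin{itemize}
\item[(4)] If $H$ is holomorphic on $\{|\xi|>5/2\}$, vanishes at $\infty$, and $H\circ h$ extends holomorphically from $\{3\le|\zeta|\le4\}$ to $\{|\zeta|\le4\}$, then $H=0$.
\end{itemize}
\end{Lm}

\pf Put $\kappa:=h-\id$ and $\mathcal R_0:=\{2\le|\zeta|\le5\}$. The function
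$q(\zeta,\eta):=(\kappa(\eta)-\kappa(\zeta))/(\eta-\zeta)$
is holomorphic on $\mathcal R\times\mathcal R$. By the Cauchy formula, $q$ and $\partial_\eta q$ are $O(\varepsilon_0)$ on $\mathcal R_0\times\mathcal R_0$, with absolute constants. For small $\varepsilon_0$ the kernel
$$
N(\zeta,\eta):=\frac{h'(\eta)}{h(\eta)-h(\zeta)}-\frac1{\eta-\zeta}=\frac{\partial_\eta q}{1+q}
$$
is therefore holomorphic and $O(\varepsilon_0)$ there. Consider the operator
$$
(\mathcal Nu)(\zeta):=\frac1{2\pi i}\int_{|\eta|=2}N(\zeta,\eta)u(\eta)\,d\eta
$$
on the Banach space of functions continuous on $\mathcal R_0$ and holomorphic inside. Its norm is at most $1/2$ for small $\varepsilon_0$. So $u:=\sum_{j\ge0}\mathcal N^j\kappa$ satisfies $u=\kappa+\mathcal Nu$ and $|u|\le2\varepsilon_0$. We set
$$
\Phi(\xi):=\xi+\frac1{2\pi i}\int_{|\eta|=2}\frac{u(\eta)h'(\eta)\,d\eta}{h(\eta)-\xi},\qquad
\psi(\zeta):=\zeta+\frac1{2\pi i}\int_{|\eta|=5}\frac{u(\eta)\,d\eta}{\eta-\zeta}.
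$$
The Cauchy formula for $u$ on $\mathcal R_0$ gives $\Phi\circ h-\psi=\kappa+\mathcal Nu-u=0$ for $3\le|\zeta|\le4$. This is (1).

In the first integral $|h(\eta)-\xi|>1/4$. Hence $\Phi-\id$ and all its difference quotients are $O(\varepsilon_0)$. Likewise $\psi-\id=O(\varepsilon_0)$ for $|\zeta|\le4$. This gives (2) for small $\varepsilon_0$. Property (3) follows from the formulas and the uniform convergence of the series for $u$.

Suppose that $H\ne0$ in (4). Then $m(t):=\max_{|\xi|=t}|H|$ is strictly decreasing. The curve $h(\{|\zeta|=3\})$ lies in $\{11/4<|\xi|<13/4\}$ and winds once around $0$. We apply the maximum principle in the unbounded component of its complement, and then in $\{|\zeta|\le4\}$. This yields
$$
m(13/4)\le\max_{|\zeta|=3}|H\circ h|\le\max_{|\zeta|=4}|H\circ h|\le m(15/4),
$$
a contradiction.\qed

\subsection{Series Close to the Identity}

We write $\|f-g\|_1:=\sum_n|c_n(f)-c_n(g)|$ and give $X^2$ the supremum norm.

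\begin{Prop}\label{local}
There are $\varepsilon>0$ and a bounded map
$$
S:\{f\in G[[r]]:\|f-\id\|_1\le\varepsilon\}\to X^2,
$$
Lipschitz with respect to $\|\cdot\|_1$, such that $P(S(f))=f$ and $E(S(\id))=I$. The components of $S(f)$ are $C^\infty$, compactly supported in $(0,1)$, and real if $f$ is real.
\end{Prop}

\pf {\em Step 1. Construction of an equation.} Let $\mathcal B$ be the set of holomorphic functions $F$ on $\{|\zeta|>1\}$ with $\|F-\id\|_\infty<\varepsilon_0/2$. Fix $F\in\mathcal B$ and let $c$ be the value of $F-\id$ at $\infty$. Put $\delta:=\varepsilon_0/2000$ and
\begin{equation}\label{V}
V_s(\xi):=\frac{2\xi^2}{1-s\xi}=-\frac{2\xi}{s}-\frac2{s^2}-\frac{2}{s^3(\xi-1/s)},
\end{equation}
the second expression being valid for $s\ne0$. For $|s|<2\delta$ and $|\xi|\le8$ we have $|V_s(\xi)|\le256$. Hence the problem
$$
\partial_sh_s(\zeta)=V_s(h_s(\zeta)),\qquad h_\delta(\zeta)=F(\zeta),
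$$
has a holomorphic solution for $|s|<2\delta$, $\zeta\in\mathcal R$, and $|h_s-F|\le768\,\delta<\varepsilon_0/2$.

Lemma \ref{weld} assigns functions $\Phi_s,\psi_s$ to $h_s$. We write
$$
\Phi_s(\xi)=\xi+\sum_{n\ge1}\phi_n(s)\xi^{-n}.
$$
The $\phi_n$ are holomorphic for $|s|<2\delta$, and $|\phi_n|\le3^n$. With $\Phi_s':=\partial_\xi\Phi_s$, define
\begin{align*}
\lambda(s)&:=s^2\Phi_s(1/s)=s+\sum_{n\ge1}\phi_n(s)s^{n+2},\\
\beta(s)&:=2s\,\Phi_s'(1/s)^2=2s\Bigl(1-\sum_{n\ge1}n\phi_n(s)s^{n+1}\Bigr)^2,\\
\Theta_s(z)&:=s^2\Phi_s(z/s^2)=z+\sum_{n\ge1}\phi_n(s)s^{2n+2}z^{-n}.
\end{align*}
The series show that these functions are holomorphic for $|s|<2\delta$, $|z|>1$, including $s=0$. They also show that $\lambda(0)=0$, that $\Theta_0=\id$, and that $\lambda,\beta$ are bounded independently of $F$. Let $b(F)\in X^2$ be the Abel equation
\begin{equation}\label{abel}
\frac{dv}{ds}=(2+\lambda'(s))v^2+\beta(s)v^3,\qquad 0\le s\le\delta,
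\end{equation}
transferred to $[0,1]$ by $s=\delta x$. The substitution $v=1/(z-\lambda(s))$ turns (\ref{abel}) into
\begin{equation}\label{new}
\frac{dz}{ds}=-2-\frac{\beta(s)}{z-\lambda(s)} .
\end{equation}

If $F=\id$, then $h_s$ is holomorphic in the whole disk $|\zeta|<6$. Lemma \ref{weld}\,(4), applied to $H=\Phi_s-\id$, then gives $\Phi_s=\id$. In this case $\lambda(s)=s$, $\beta(s)=2s$, and (\ref{new}) reads
\begin{equation}\label{model}
\frac{dz}{ds}=-2-\frac{2s}{z-s}.
\end{equation}

{\em Step 2. If $z(s)$, $0\le s\le\delta$, solves (\ref{model}) and $|z(0)|$ is large, then $\Theta_s(z(s))$ solves (\ref{new}).} By continuity it suffices to check this for $s>0$. The substitution $z=s^2\xi$ turns (\ref{model}) into $d\xi/ds=V_s(\xi)$. It turns (\ref{new}) into $d\xi/ds=Y_s(\xi)$, where
$$
Y_s(\xi):=-\frac{2\xi}{s}-\frac2{s^2}-\frac{2\,\Phi_s'(1/s)^2}{s^3(\xi-\Phi_s(1/s))}.
$$
So we must show that
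$$
H:=\partial_s\Phi_s+\Phi_s'\,V_s-Y_s\circ\Phi_s
$$
vanishes. Since $\Phi_s$ is injective, the only possible singularity of $H$ in $\{|\xi|>5/2\}$ is a simple pole at $1/s$. Both $\Phi_s'V_s$ and $Y_s\circ\Phi_s$ have residue $-2\Phi_s'(1/s)/s^3$ there, so $H$ is holomorphic. At infinity both are $-2\xi/s-2/s^2+O(1/\xi)$, and $\partial_s\Phi_s=O(1/\xi)$. Thus $H(\infty)=0$.

Differentiating $\Phi_s\circ h_s=\psi_s$ in $s$, we get
$$
H\circ h_s=\partial_s\psi_s-Y_s\circ\psi_s,\qquad 3\le|\zeta|\le4 .
$$
The right-hand side is holomorphic for $|\zeta|\le4$, because there $|\psi_s|\le5<1/s-1\le|\Phi_s(1/s)|$. By Lemma \ref{weld}\,(4), $H=0$.

{\em Step 3. The first return map.} For $f\in G_c[[r]]$ put $f^\vee(w):=1/f(1/w)$. Let $\tau_t(w):=w+t$, and let $M$ be the germ at infinity of the map $z(0)\mapsto z(\delta)$ of (\ref{model}). By Step 2 and the equalities $\Theta_0=\id$, $\lambda(0)=0$,
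$$
P(b(F))^\vee=\tau_{-\lambda(\delta)}\circ\Theta_\delta\circ M,\qquad
P(b(\id))^\vee=\tau_{-\delta}\circ M .
$$
The constant sequence $e(t):=(-t,0,0,\dots)$ has $P(e(t))^\vee=\tau_t$. We define
\begin{equation}\label{four}
a(F):=\bigl(e(\delta)*b(\id)\bigr)*\bigl(b(F)^{-1}*e(\delta^2c-\lambda(\delta))\bigr).
\end{equation}
Then $P(a(F))^\vee=\Theta_\delta^{-1}\circ\tau_{\delta^2c}$ and $E(a(\id))=I$.

The function $\Phi_\delta\circ F$ is holomorphic for $|\zeta|\ge3$ and equals $\zeta+c+O(1/\zeta)$. As $h_\delta=F$, the function $\psi_\delta$ extends it to an entire function. By Liouville's theorem, $\Phi_\delta(F(\zeta))=\zeta+c$. Therefore
\begin{equation}\label{ret}
P(a(F))^\vee(w)=\delta^2F(w/\delta^2).
\end{equation}

{\em Step 4. Smoothness and dependence on $f$.} Fix a nondecreasing $C^\infty$ map $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Replace each of the four factors $d$ in (\ref{four}) by $\chi'\cdot(d\circ\chi)$. This does not change $E(a(F))$, and it makes $a(F)$ smooth with compact support in $(0,1)$.

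By Lemma \ref{weld}\,(3), $a(F)$ is real for real $F$, and $a(F)(x)$ is holomorphic along complex lines in $\mathcal B$. It is also bounded uniformly in $F$ and $x$. By the Cauchy estimates, $F\mapsto a(F)$ is Lipschitz on $\{\|F-\id\|_\infty\le\varepsilon_0/4\}$.

Finally, $f^\vee(\zeta)=\zeta/(1+\sum_nc_n(f)\zeta^{-n})$. If $\|f-\id\|_1$ and $\|g-\id\|_1$ are at most $1/2$, it follows that $|f^\vee-g^\vee|\le4\|f-g\|_1$ for $|\zeta|>1$. Take $\varepsilon:=\varepsilon_0/16$. For $\|f-\id\|_1\le\varepsilon$, formula (\ref{ret}) says that $P(a(f^\vee))=\Delta_{\delta^2}f$. So $S(f):=\Delta_{\delta^{-2}}\,a(f^\vee)$ has all the required properties.\qed

\subsection{Proofs of the Reduction Theorems}

We put $\vartheta:=\varepsilon/(1+\varepsilon)$, so that $\sum_{n\ge1}\vartheta^n=\varepsilon$.\medskip

\noindent{\bf Proof of Theorem \ref{real}.} For $f=\id$ take $a=0$. Otherwise let $t:=\rho(f)/\vartheta$. Then $\|\Delta_{1/t}f-\id\|_1\le\varepsilon$, and $a:=\Delta_tS(\Delta_{1/t}f)$ satisfies $P(a)=f$. Since $S$ is bounded, $\ell(a)\le C\rho(f)$.

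For the lower bound we may assume, after a dilation, that $\ell(b)=1$. As long as $0<|v|\le1/2$, a solution satisfies $|(1/v)'|\le2$. Hence $f$ is holomorphic and bounded by $1/2$ on $\{|r|<1/4\}$. Thus $|c_n(f)|\le2\cdot4^n\le8^n$.\qed

The function $\rho$ is not locally bounded on $G_c[[r]]$. To obtain continuity we therefore use a sequence of fixed scales.\medskip

\noindent{\bf Proof of Theorem \ref{sect}.} Since $\ell(a*b^{-1})\le2\max\{\ell(a),\ell(b)\}$, Theorem \ref{real} implies
\begin{equation}\label{rho}
\rho(f\circ g^{-1})\le C_1\max\{\rho(f),\rho(g)\},\qquad C_1:=16C .
\end{equation}
Let $f\in G[[r]]$. For $k\ge1$ let $T_kf$ be the series whose coefficient $c_n$ is the point of the disk $\{|c|\le2^{kn}\}$ nearest to $c_n(f)$. Put $T_0f:=\id$ and
$$
f_k:=T_kf\circ(T_{k-1}f)^{-1},\qquad t_k:=C_14^k/\vartheta,\qquad g_k:=\Delta_{1/t_k}f_k .
$$
By (\ref{rho}),
\begin{equation}\label{gk}
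|c_n(g_k)|\le(\vartheta\,2^{-k})^n .
\end{equation}
Each $c_n(g_k)$ is continuous in $f$. By (\ref{gk}), the map $f\mapsto g_k$ is then continuous from $G[[r]]$ into the domain of $S$ with the metric $\|\cdot\|_1$. Hence
$$
\sigma_k(f):=E(\Delta_{t_k}S(g_k))\in G(X^2)
$$
is continuous in $f$. Moreover, $\hP(\sigma_k(f)\cdots\sigma_1(f))=f_k\circ\dots\circ f_1=T_kf$.

We claim that
$$
\sigma(f):=\lim_{k\to\infty}\sigma_k(f)\cdots\sigma_1(f)
$$
exists and is continuous. Fix $m\ge1$ and an open set $U\subset G[[r]]$ on which $c_1,\dots,c_{2m}$ are bounded; such sets cover $G[[r]]$. For all large $k$ and all $f\in U$, these $2m$ coefficients are the same for $T_kf$ and $T_{k-1}f$. So they vanish for $g_k$, and (\ref{gk}) gives
$$
\|g_k-\id\|_1\le\varepsilon\,2^{-k(2m+1)}.
$$
Each iterated integral is Lipschitz on bounded subsets of $X^2$ and vanishes at $S(\id)$. Therefore the coefficients of weight at most $m$ in $\sigma_k(f)-I$ are
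$$
O\bigl(t_k^m\,2^{-k(2m+1)}\bigr)=O(2^{-k})
$$
uniformly on $U$. Consequently the product converges uniformly on $U$ in the finite-dimensional algebra of series modulo terms of weight greater than $m$. This proves the claim.

Clearly $\sigma(f)\in G_f(X^2)$ and $\hP(\sigma(f))=\lim T_kf=f$. If $f$ is convergent, then $T_kf=f$ for all large $k$, and so $\sigma_k(f)=I$ for all large $k$. Thus $\sigma(f)$ is represented by a finite product of smooth Abel equations with compactly supported coefficients. They are real if $f$ is real, since each $T_k$ preserves real series.\qed

\noindent{\bf Proof of Corollary \ref{dense}.} The formula $\Pi(g):=\sigma(\hP(g))^{-1}g$ defines a continuous map $G_f(X^n)\to\hC^{\,n}_f$. It sends $G(X^n)$ into $\hC^{\,n}$, and $g\mapsto(\hP(g),\Pi(g))$ is inverse to the map in (1). Since $\sigma(\id)=I$, the map $\Pi$ is the identity on $\hC^{\,n}_f$. Now (2) follows from the density of $G(X^n)$ in $G_f(X^n)$.\qed

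The path in $\Co^2$ defined by (\ref{four}) consists of two segments and two analytic arcs, and the coefficients in Theorem \ref{real} extend to smooth periodic functions. Our argument leaves the following open.\medskip

\noindent{\bf Question.} {\em Can the coefficients in Theorem \ref{real} be chosen real-analytic and periodic instead of compactly supported?}

\section{Piecewise Linear Centers}

\subsection{Formulation of the Results}

For a nonzero polynomial $Q\in v^2\Co[v]$ let $\varphi_Q\in G_c[[r]]$ be the time-one map of $v'=Q(v)$.

\begin{Th}\label{free}
Let $Q_1,\dots,Q_N\in v^2\Co[v]$, $N\ge1$, be nonzero polynomials, no two consecutive ones being proportional. Then
$$
\varphi_{Q_N}\circ\dots\circ\varphi_{Q_1}\ne\id .
$$
Moreover, this germ is algebraic over $\Co(r)$ if and only if all $Q_j$ are monomials.
\end{Th}

In other words, the flows of these polynomial vector fields generate their free product. Following [Br2], let $PL\subset G_f(X)$ be the group generated by all elements $\exp(\sum_{i\ge1}q_iX_i)$, $q_i\in\Co$. The next corollary answers [Br2, Question 3] negatively.

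\begin{Cor}\label{pl}
For every finite $n$ we have $\hC^{\,n}_f\cap PL=\{I\}$. In particular, if $a\in X^n$ is piecewise constant with finitely many pieces and determines a center, then this center is universal.
\end{Cor}

\pf An element $g\in G_f(X^n)\cap PL$ is unchanged by the substitution $X_i=0$, $i>n$. So it is a product of factors $\exp(\sum_{i\le n}q_iX_i)$. The homomorphism $\hP$ sends such a factor to the time-one map of $v'=\sum_{i\le n} q_iv^{i+1}$. Merge neighbouring factors with proportional exponents and delete trivial factors for as long as possible. If any factor remains, then $\hP(g)\ne\id$ by Theorem \ref{free}.\qed

The case of monomials is known, and we use it in the proof. It amounts to the injectivity of $\hP$ on the group of rectangular paths.

\begin{Th}[{[Br3], based on [C]}]\label{cohen}
If $Q_1,\dots,Q_N\in v^2\Co[v]$, $N\ge1$, are nonzero monomials and consecutive ones have different degrees, then $\varphi_{Q_N}\circ\dots\circ\varphi_{Q_1}\ne\id$.
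\end{Th}

For the other polynomials we apply the method of differential forms of Ax [A] and Rosenlicht [R]. Lemma \ref{sep} is a form of an argument from [R]. The descent of a form to a common quotient curve in Lemma \ref{rigid} is in the spirit of [HI].

\subsection{Forms Associated with Polynomial Vector Fields}

Let $\mathcal M$ be the field of germs of meromorphic functions of $r$ at $0$. Let $\Gamma$ be the group generated by the $\varphi_Q$ with $Q$ a monomial. For $Q=qv^{k+1}$ we have
\begin{equation}\label{mono}
\varphi_Q(r)^{-k}=r^{-k}-kq,
\end{equation}
so all elements of $\Gamma$ are algebraic.

For any $Q$ the form $\omega_Q:=dv/Q(v)$ is invariant under $\varphi_Q$. It has no zeros on the Riemann sphere except possibly at $\infty$. By partial fractions,
$$
\omega_Q=dR_Q+\theta_Q,
$$
where $R_Q$ is rational and $\theta_Q$ has at most simple poles. Since $v^2$ divides $Q$, the form $dR_Q$ has a multiple pole at $0$.

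If $Q$ is not a monomial, then $\theta_Q\ne0$. Indeed, let $Q$ have degree $d$ and $e\ge2$ distinct roots. If $\theta_Q=0$, then $R_Q$ has degree $d-e$, while $R_Q-R_Q(\infty)$ vanishes to order $d-1$ at $\infty$. This is impossible. So for such $Q$ we can define the rational function
$$
J_Q:=dR_Q/\theta_Q .
$$
It has a pole at $0$ and hence is nonconstant.

\begin{Lm}\label{sep}
Suppose that neither $Q$ nor $\widetilde Q$ is a monomial. Let $L$ be a function field in one variable over an algebraically closed field $K_0\supset\Co$. Let $x,y\in L\setminus K_0$ satisfy
$$
y^*\omega_{\widetilde Q}=c\,x^*\omega_Q\quad\text{in }\Omega_{L/K_0},\qquad c\in\Co\setminus\{0\}.
$$
Then $R_{\widetilde Q}(y)-cR_Q(x)\in K_0$ and $J_{\widetilde Q}(y)=J_Q(x)$.
\end{Lm}

\pf On the smooth projective curve of $L$ we have
$$
d\bigl(R_{\widetilde Q}(y)-cR_Q(x)\bigr)=c\,x^*\theta_Q-y^*\theta_{\widetilde Q}.
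$$
The right-hand side has at most simple poles, whereas the differential of a nonconstant function has a multiple pole. So both sides vanish. Dividing $dR_{\widetilde Q}(y)=c\,dR_Q(x)$ by $y^*\theta_{\widetilde Q}=c\,x^*\theta_Q$ gives the last assertion.\qed

\begin{Lm}\label{rigid}
Suppose that neither $Q$ nor $\widetilde Q$ is a monomial, and that $A^*\omega_{\widetilde Q}=c\,\omega_Q$ for some $A\in\Gamma$ and $c\in\Co\setminus\{0\}$. Then $A=\id$ and $Q=c\,\widetilde Q$.
\end{Lm}

\pf Write $A$ as a composition of maps (\ref{mono}). The germ $r$ and its successive images under these maps generate the function field of a compact Riemann surface $\Sigma$. By (\ref{mono}), two successive functions have the same divisor of zeros on $\Sigma$. Hence $r$ and $A$ have the same divisor of zeros.

By Lemma \ref{sep}, the field $\Co(r)\cap\Co(A)$ contains $R_Q(r)$ and $J_Q(r)$. By L\"uroth's theorem it equals $\Co(u)$, where $u=p(r)=\widetilde p(A)$ with nonconstant rational $p,\widetilde p$. Since $\omega_Q=(1+1/J_Q)\,dR_Q$, there is a rational form $\omega_0$ on the $u$-sphere with
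$$
p^*\omega_0=\omega_Q,\qquad\text{and hence}\qquad \widetilde p^{\,*}\omega_0=c^{-1}\omega_{\widetilde Q}.
$$
The form $\omega_Q$ has a multiple pole and is not exact, so the same holds for $\omega_0$. By the residue theorem, $\omega_0$ has at least two distinct poles, and so at least three counted with multiplicity. It therefore has a zero. After a M\"obius change of $u$ we may assume that this zero is $u=\infty$.

Its preimages under $p$ and $\widetilde p$ are zeros of $\omega_Q$ and $\omega_{\widetilde Q}$, respectively, so they all equal $\infty$. Thus $p$ and $\widetilde p$ are polynomials. The divisors of poles on $\Sigma$ then satisfy
$$
\deg p\cdot(r)_\infty=\deg\widetilde p\cdot(A)_\infty .
$$
The divisors $(r)_\infty$ and $(A)_\infty$ have equal degrees, because the divisors of zeros agree. Hence they coincide, and $A/r$ is constant. Since $A'(0)=1$, we get $A=\id$, and then $Q=c\,\widetilde Q$.\qed

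\subsection{Algebraic Independence}

\begin{Prop}\label{indep}
Let $Q_1,\dots,Q_m\in v^2\Co[v]$ be nonzero polynomials that are not monomials, and let $A_0,\dots,A_{m-1}\in\Gamma$. Assume that for each $1\le i<m$ either $A_i\ne\id$, or $Q_i$ and $Q_{i+1}$ are not proportional. Define
$$
y_0:=r,\qquad x_i:=A_{i-1}\circ y_{i-1},\qquad y_i:=\varphi_{Q_i}\circ x_i,\qquad 1\le i\le m .
$$
Then $y_0,\dots,y_m$ are algebraically independent over $\Co$.
\end{Prop}

\pf We use induction on $m$, the case $m=0$ being trivial. Write $\omega_i:=\omega_{Q_i}$ and $J_i:=J_{Q_i}$. By the induction hypothesis, $y_0,\dots,y_{m-1}$ are algebraically independent. Taking $y_1$ as a new local coordinate, we see that $y_1,\dots,y_m$ are independent as well.

Suppose that the assertion fails. Since $x_i$ is algebraic over $\Co(y_{i-1})$, the field
$$
K:=\Co(y_0,x_1,y_1,\dots,x_m,y_m)\subset\mathcal M
$$
then has transcendence degree $m$. Each of the systems $dy_0,\dots,dy_{m-1}$ and $dy_1,\dots,dy_m$ is a basis of $\Omega_{K/\Co}$.

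Let $D:=d/dr$. The invariance of $\omega_i$ under $\varphi_{Q_i}$ means that
\begin{equation}\label{inv}
Dy_i/Q_i(y_i)=Dx_i/Q_i(x_i).
\end{equation}
Also $Dy_0=1$ and $Dx_i\in\Co(y_{i-1},x_i)\,Dy_{i-1}$. Hence $DK\subset K$. Let $\iota$ denote contraction with $D$, and let $\mathcal L:=d\iota+\iota d$ be the Lie derivative. The forms
$$
\eta_i:=y_i^*\omega_i-x_i^*\omega_i\in\Omega_{K/\Co},\qquad1\le i\le m,
$$
are closed, and $\iota\eta_i=0$ by (\ref{inv}). So $\mathcal L\eta_i=0$.

The kernel of $\iota$ in $\Omega_{K/\Co}$ has dimension $m-1$, so there is a nontrivial relation $\sum c_i\eta_i=0$ over $K$. Choose one with the fewest nonzero coefficients, one of them equal to $1$. Applying $\mathcal L$ gives the shorter relation $\sum(Dc_i)\eta_i=0$. Hence all $c_i\in\Co$. We regroup the relation as
\begin{equation}\label{rel}
\sum_{i=0}^m\alpha_i=0,\qquad \alpha_i:=c_i\,y_i^*\omega_i-c_{i+1}\,x_{i+1}^*\omega_{i+1}\in K\,dy_i,
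\end{equation}
where the terms with $c_0$ and $c_{m+1}$ are omitted.

If $c_1=0$ or $c_m=0$, then $\alpha_0=0$ or $\alpha_m=0$. Using one of the two bases, we find that all $\alpha_i$ vanish, and then that all $c_i$ vanish. Thus $c_1c_m\ne0$.

Let $K_0$ be the algebraic closure of $\Co(y_1,\dots,y_{m-1})$ in an algebraic closure of $K$. Then $L:=K_0K$ is a function field in one variable over $K_0$. We have $x_2,\dots,x_m\in K_0$, while $x_1,y_m\notin K_0$ by the two independence statements above. In $\Omega_{L/K_0}$ relation (\ref{rel}) becomes $c_m\,y_m^*\omega_m=c_1\,x_1^*\omega_1$. By Lemma \ref{sep},
\begin{equation}\label{J}
J_m(y_m)=J_1(x_1).
\end{equation}

If $m=1$, this says that $J_1\circ\varphi_{Q_1}=J_1$. Write $J_1=\mu r^{-j}+\cdots$ and $\varphi_{Q_1}=r+qr^{k+1}+\cdots$, with $\mu q\ne0$ and $j,k\ge1$. Then $J_1\circ\varphi_{Q_1}-J_1=-j\mu q\,r^{k-j}+\cdots\ne0$, a contradiction.

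If $m\ge2$, then (\ref{J}) gives $dy_m\in K\,dy_0$, so that $\alpha_0+\alpha_m\in K\,dy_0$. As $dy_0,\dots,dy_{m-1}$ is a basis, (\ref{rel}) forces $\alpha_1=0$. In the coordinate $y_1$ this reads $c_1\omega_1=c_2A_1^*\omega_2$, with $c_1\ne0$. By Lemma \ref{rigid}, $A_1=\id$ and $Q_1,Q_2$ are proportional. This contradicts the assumption.\qed

\noindent{\bf Proof of Theorem \ref{free}.} If all $Q_j$ are monomials, the composition is algebraic by (\ref{mono}), and it differs from $\id$ by Theorem \ref{cohen}.

Otherwise, collect each maximal run of monomials into one element of $\Gamma$. After renumbering the remaining polynomials, the composition becomes
$$
f=A_m\circ\varphi_{Q_m}\circ A_{m-1}\circ\dots\circ\varphi_{Q_1}\circ A_0,\qquad m\ge1,\quad A_i\in\Gamma .
$$
Let $1\le i<m$. If the run giving $A_i$ is nonempty, then $A_i\ne\id$ by Theorem \ref{cohen}. If it is empty, then $Q_i$ and $Q_{i+1}$ are not proportional. By Proposition \ref{indep}, $y_m=A_m^{-1}\circ f$ is transcendental over $\Co(r)$. Since $A_m$ is algebraic, $f$ is transcendental over $\Co(r)$ as well. In particular, $f\ne\id$.\qed

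\end{document}
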